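\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{Explicit bounds for the M\"obius function:\\ from a finite range to all $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Daval's inequality $|\sum_{n\le x}\mu(n)|\le x/160\,383$ for $x\ge 8.4\times10^9$. Its only input is Hurst's computation of this sum up to $10^{16}$. No estimate for primes or for zeros of the zeta function is needed.\\
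The argument also gives $|\sum_{n\le x}\mu(n)|\le x/182\,000$ for $x\ge10^{16}$.
\end{abstract}

\section{Introduction}

We start from the known bound for $M(x)=\sum_{n\le x}\mu(n)$ in the range $x\le10^{16}$, where $\mu$ is the M\"obius function, and turn it into a bound for all larger $x$ by one M\"obius inversion. This proves the following result.

\begin{thm}\label{main}
\begin{align*}
\Big|\sum_{n\le x}\mu(n)\Big|&\le\frac{x}{160\,383}\quad(x\ge8.4\times10^9)\,,\\
\Big|\sum_{n\le x}\mu(n)\Big|&\le\frac{x}{182\,000}\quad(x\ge10^{16})\,.
\end{align*}
\end{thm}

The first inequality is the main theorem of Daval \cite{Dav}. The second contains his other estimate, $|M(x)|\le x/180\,194$ for $x\ge10^{19}$.

Bounds of this shape go back to von Sterneck, who obtained $|M(x)|\le x/9+8$ in 1898 by Chebyshev's method. That method looks for a bounded combination $\sum_n c_n\lfloor t/n\rfloor$ that stays close to $1$. Larger and larger combinations were constructed by MacLeod \cite{Mac67}, Costa Pereira \cite{CP}, and Dress and El Marraki \cite{DEM}, leading in \cite{CDEM} to
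\begin{equation}\label{cdem}
\text{(Cohen--Dress--El Marraki, 1996)}\qquad |M(x)|\le\frac{x}{4345}\quad(x\ge2\,160\,535)\,.
\end{equation}

Daval follows a different route, opened by Schoenfeld \cite{Sch}, which transfers estimates from Chebyshev's function $\psi$ to $\sum_{n\le x}\mu(n)\log n$ and from there to $M$. He needs Hurst's computation \cite{Hur18}, the inequality \eqref{cdem}, the bounds for $\psi$ that B\"uthe \cite{But} and Faber and Kadiri \cite{FK} derive from zeros of $\zeta$, several auxiliary explicit estimates, and two computed sums of length $10^8$. He divides $x\ge10^{16}$ into three ranges, of which the second takes nine steps and the third five iterations.

More recently a far stronger estimate was proved analytically in \cite{CH}:
\begin{equation*}
\text{(Chirre--Helfgott, 2025)}\qquad |M(x)|\le\frac{3x}{\pi\cdot10^{10}}+11.39\sqrt x\quad(x\ge1)\,.
\end{equation*}
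Together with the computed values of $M$, this also implies Theorem \ref{main}. Its proof uses extremal approximants of Beurling--Selberg type, contour shifting, and Platt's rigorous computation of the residues of $1/\zeta$ up to height $10^{10}$.

Our purpose is to simplify the proof, not to set a numerical record. Of all the inputs above we keep only Hurst's, and everything else can be checked by hand. Put $H=10^{16}$. Lemma \ref{identity} expresses $M(x)$ through the values $S(x/k)$, $k\le x/H$, of a sum $S$ that involves $\mu(n)$ only for $n\le H$. The square-root bound for $M$ below $H$ gives $S(y)\ll y^{2/3}$ for \emph{every} $y\ge H$, and so
\[
M(x)\ll\sum_{k\le x/H}(x/k)^{2/3}\ll\frac{x}{H^{1/3}}\quad(x\ge H)\,.
\]
Since $H^{1/3}>215\,000$, it only remains to keep the implied constant small. Working with integers prime to $6$ brings it down to $1.18$.

Each device used here has a precedent. Lemma \ref{identity} is a variant of the formula by which isolated values of $M$ are computed, which comes from Lehman \cite{Leh} and Del\'eglise and Rivat \cite{DR}; see \cite[\S3]{Hur18}, and \cite[\S4]{Hur26} for sieving by $2$ and $3$ in that setting. It can also be read as Chebyshev's method applied to a truncation of $\mu$ whose last coefficient is corrected so that $\sum c_n/n=0$. That truncation is taken from Diamond and Erd\H{o}s \cite{DE}; see Diamond and McCurley \cite{DM} for related work on $M$. The splitting that gives the exponent $2/3$ is Axer's \cite{Axe}. Lemma \ref{m} is an inequality of Balazard \cite{Bal}, based on an identity of MacLeod \cite{Mac94}, and we include a proof. Our contribution is the observation that these devices, combined in this way, suffice for Theorem \ref{main}.

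\subsection*{Notation}
The letters $d,k,n$ denote positive integers, and $H=10^{16}$. Note that $H^{1/6}>400$. The sums attached to $\mu$ are:
\begin{itemize}
\item $M(x)=\sum_{n\le x}\mu(n)$, \quad $m(x)=\sum_{n\le x}\mu(n)/n$, \quad $Q(x)=\sum_{n\le x}\mu^2(n)$.
\end{itemize}
Let $\chi$ be the indicator function of the integers prime to $6$. For $t,y\ge0$ we put:
\begin{itemize}
\item $A(t)=\sum_{k\le t}\chi(k)=\lfloor t\rfloor-\lfloor t/2\rfloor-\lfloor t/3\rfloor+\lfloor t/6\rfloor$,
\item $E(t)=A(t)-t/3$,
\item $S(y)=\sum_{n\le H}\mu(n)E(y/n)$.
\end{itemize}
The function $E$ has period $6$. It equals $-t/3$ on $[0,1)$, $1-t/3$ on $[1,5)$ and $2-t/3$ on $[5,6)$. Hence
\begin{equation}\label{E}
|E(t)|\le\tfrac23\quad(t\ge0)\qquad\text{and}\qquad E(K)=0\quad(K=3,6,9,\dots)\,.
\end{equation}

\section{General principle}

The proof rests on one identity and one quoted estimate. In the identity, the terms containing $M(H)$ or $m(H)$ will turn out to be negligible.

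\begin{lem}\label{identity}
For every real $x\ge H$,
\[
M(x)=M(H)-Hm(H)+\sum_{k\le x/H}\mu(k)\chi(k)\Big(Hm(H)\,E\Big(\frac{x}{kH}\Big)-S\Big(\frac xk\Big)\Big)\,.
\]
\end{lem}

\begin{lem}[Square-root bound, Hurst]\label{root}
\begin{align*}
|M(t)|&\le0.571\sqrt t&&(33\le t\le H)\,,\\
|M(t)|&\le\sqrt t&&(1\le t\le H)\,.
\end{align*}
\end{lem}

The first line is the outcome of the computation in \cite[\S6.1]{Hur18}, which extends that of Dress \cite{Dre} up to $10^{12}$. The second follows from the first and the values $M(1),\dots,M(32)$.

\begin{proof}[Proof of Lemma \ref{identity}]
Since $\sum_n\mu(n)\lfloor t/n\rfloor=1$ for $t\ge1$, we have
\[
\sum_n\mu(n)A(y/n)=1-1-1+1=0\quad(y\ge6)\,.
\]
For $t\ge H$ put $D(t)=M(t)-M(H)+Hm(H)$. Then, for $y\ge H$,
\begin{align*}
\sum_{k\le y/H}\chi(k)D(y/k)&=Hm(H)A(y/H)+\sum_{n>H}\mu(n)A(y/n)\\
&=Hm(H)A(y/H)-\sum_{n\le H}\mu(n)A(y/n)\\
&=Hm(H)E(y/H)-S(y)\,.
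\end{align*}
In the last step we wrote $A(t)=t/3+E(t)$, and the two terms $ym(H)/3$ cancelled. As $\chi$ is completely multiplicative, its Dirichlet inverse is $\mu\chi$. So if we take $y=x/d$, multiply by $\mu(d)\chi(d)$ and sum over $d\le x/H$, the left side becomes $D(x)$.
\end{proof}

\section{\texorpdfstring{$|M(x)|$ for $x\ge10^{16}$}{|M(x)| for large x}}\label{large}

\subsection{\texorpdfstring{$|S(y)|$ for $y\ge10^{16}$}{|S(y)| for large y}}

\begin{prop}\label{S}
We have
\[
|S(y)|\le1.17\,y^{2/3}\quad(y\ge H)\,.
\]
\end{prop}

We use three routine estimates, which are checked in Section \ref{rest}.

\begin{lem}\label{sums}
We have $Q(z)\le0.61z$ for $z\ge10^6$, and
\[
\sum_{k\le z}\frac{\chi(k)}{\sqrt k}\le\frac23\sqrt z+\frac13\,,\qquad
\sum_{k\le z}\frac{\chi(k)}{k^{2/3}}\le z^{1/3}\qquad(z\ge1)\,.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{S}]
Let $K$ be the multiple of $3$ with $y^{1/3}\le K<y^{1/3}+3$. Then
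\[
\sqrt K\le y^{1/6}+\tfrac12\qquad\text{and}\qquad33\le y/K\le y^{2/3}\,.
\]
By \eqref{E} and Lemma \ref{sums}, the terms of $S(y)$ with $n\le y/K$ contribute at most $\frac23\times0.61\,y^{2/3}$ in absolute value.

Let $S'$ be the sum of the remaining terms, if there are any, and write $M_H(t)=M(\min(t,H))$. Using $E(K)=0$, and then exchanging the order of summation, we get
\begin{align*}
S'=\sum_{n\le H}\mu(n)E\big(\min(K,y/n)\big)
&=\sum_{n\le H}\mu(n)\bigg(\sum_{k\le\min(K,y/n)}\chi(k)-\frac13\int_0^{\min(K,y/n)}\diff u\bigg)\\
&=\sum_{k\le K}\chi(k)M_H(y/k)-\frac13\int_0^K M_H(y/u)\diff u\,.
\end{align*}
All the arguments of $M_H$ here are at least $y/K\ge33$. Since $M_H$ is constant beyond $H$, Lemma \ref{root} gives $|M_H(t)|\le0.571\sqrt t$ for all $t\ge33$, with no upper limit on $t$. Thus, by Lemma \ref{sums},
\[
|S'|\le0.571\sqrt y\,\Big(\frac23\sqrt K+\frac13+\frac23\sqrt K\Big)\le0.571\Big(\frac43y^{2/3}+\sqrt y\Big)\,.
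\]
Finally $\sqrt y\le y^{2/3}/400$, so
\[
\frac{|S(y)|}{y^{2/3}}\le\frac{2\times0.61+4\times0.571}{3}+\frac{0.571}{400}=1.168+\frac{0.571}{400}<1.17\,.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{From $S$ to $M$}{From S to M}}

The other terms of Lemma \ref{identity} are controlled by the next lemma, also proved in Section \ref{rest}.

\begin{lem}\label{m}
We have $|Hm(H)-M(H)|\le2\sqrt H$, and hence $|Hm(H)|\le3\sqrt H$.
\end{lem}

\begin{cor}\label{M}
We have
\[
\frac{|M(x)|}{x}\le\frac{1.18}{H^{1/3}}<\frac1{182\,000}\quad(x\ge H)\,.
\]
\end{cor}

\begin{proof}
Note that $2\sqrt H\le0.005H^{2/3}$. By \eqref{E}, Lemma \ref{m} and Proposition \ref{S},
\[
|Hm(H)E(y/H)-S(y)|\le2\sqrt H+1.17\,y^{2/3}\le1.175\,y^{2/3}\quad(y\ge H)\,.
\]
Lemmas \ref{identity}, \ref{sums} and \ref{m} now give
\[
|M(x)|\le2\sqrt H+1.175\,x^{2/3}\sum_{k\le x/H}\frac{\chi(k)}{k^{2/3}}
\le\frac{0.005H+1.175\,x}{H^{1/3}}\le\frac{1.18\,x}{H^{1/3}}\,.
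\]
Lastly $1.18\times182\,000=214\,760$, while $H^{1/3}>215\,000$ because $215^3<10^7$.
\end{proof}

\section{Remaining proofs}\label{rest}

\begin{proof}[Proof of Lemma \ref{sums}]
From $Q(z)=\sum_d\mu(d)\lfloor z/d^2\rfloor$ we get
\[
\Big|Q(z)-\frac6{\pi^2}z\Big|\le\sum_d\min(1,z/d^2)\le\int_0^\infty\min(1,z/u^2)\diff u=2\sqrt z\,.
\]
This gives the bound for $Q$, since $6/\pi^2<0.608$ and $2\sqrt z\le0.002z$ for $z\ge10^6$.

The $j$-th positive integer prime to $6$ is $3j-2$ or $3j-1$. Hence, for $s>0$ and $z\ge1$,
\[
\sum_{k\le z}\frac{\chi(k)}{k^s}\le\sum_{1\le j\le(z+2)/3}\frac1{(3j-2)^s}\le1+\frac13\int_1^z\frac{\diff u}{u^s}\,.
\]
Take $s=1/2$ and $s=2/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{m} (after {\cite[Proposition 3]{Bal}})]
We have
\[
Hm(H)-M(H)=\sum_{n\le H}\mu(n)\Big(\frac Hn-1\Big)=\int_1^H M(H/t)\diff t\,.
\]
For $t\ge1$ put $w(t)=t^{-2}\sum_{k\le t}2k=\lfloor t\rfloor(\lfloor t\rfloor+1)/t^2$. The numerator lies between $t(t-1)$ and $t(t+1)$, so $|1-w(t)|\le1/t$. Substituting $t=ku$ in the term of index $k$, and using $\sum_{k\le v}M(v/k)=1$ for $v\ge1$, we find
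\[
\int_1^H M(H/t)w(t)\diff t=2\int_1^H\sum_{k\le H/u}M\Big(\frac H{ku}\Big)\frac{\diff u}{u^2}=2-\frac2H\,.
\]
Therefore, by the second line of Lemma \ref{root},
\[
|Hm(H)-M(H)|\le2+\int_1^H|M(H/t)|\frac{\diff t}t\le2+\sqrt H\int_1^H\frac{\diff t}{t^{3/2}}=2\sqrt H\,.
\]
The bound for $Hm(H)$ follows from $|M(H)|\le\sqrt H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\ge10^{16}$, both inequalities follow from Corollary \ref{M}. For $8.4\times10^9\le x\le10^{16}$ we have $\sqrt x>91\,600>0.571\times160\,383$, so Lemma \ref{root} gives
\[
\frac{|M(x)|}x\le\frac{0.571}{\sqrt x}<\frac1{160\,383}\,.\qedhere
\]
\end{proof}

\begin{rem}
The proof of $|M(x)|\le1.18\,x/H^{1/3}$ for $x\ge H$ uses only Lemma \ref{root} and the inequality $H^{1/6}\ge400$. If Lemma \ref{root} is verified for a larger $H$, the same bound holds for that $H$ with no further computation.
\end{rem}

\end{document}
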